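\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cen}[1]{\langle #1\rangle}

\title{Limit theorems for the range of a mixing random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

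\begin{document}

\begin{abstract}
We study the number of sites visited by an aperiodic random walk in $\Z^d$ whose steps form a stationary, rapidly mixing sequence attracted to a symmetric $\alpha$-stable law. We assume no Markov, renewal or spectral structure, and no local limit theorem. We prove the Dvoretzky--Erd\H{o}s strong law (for $d=\alpha$), convergence of the fluctuations to the renormalized self-intersection local time (for $1\le d/\alpha<3/2$), a central limit theorem (for $d/\alpha=3/2$), and an almost sure invariance principle (for $d/\alpha>3/2$).
\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_k\}_{k\in\Z}$ be a stationary sequence in $\Z^d$, defined on its canonical space with the shift $T$. Set $S_0=0$ and $S_k-S_{k-1}=X_k$ for $k\in\Z$. The range of the walk over an interval $J$ is the random set
\[
\cR(J)=\{S_k:k\in J\cap\Z\}.
\]
We write $R(J)=|\cR(J)|$ and $R_n=R([0,n))$. This is the lattice counterpart of the volume of a sausage. The theorem of Kesten, Spitzer and Whitman \cite{Spitzer} states that for every ergodic sequence of steps
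\begin{equation}\label{KSW}
\lim_{n\to\infty}R_n/n=q:=\Prob(S_k\ne0\text{ for all }k\ge1)\qquad\Prob\text{-a.s.}
\end{equation}

Much more is known when the steps are independent. Dvoretzky and Erd\H{o}s \cite{DE} found that in the plane $R_n$ grows like $n/\log n$. Jain and Orey \cite{JO} and Jain and Pruitt \cite{JP} proved that the fluctuations are Gaussian for $d\ge3$. Le Gall \cite{LG} showed that for $d=2$ they are given by the renormalized self-intersection local time of Brownian motion. For steps attracted to an $\alpha$-stable law, Le Gall and Rosen \cite{LGR} located the boundary between the two behaviors at $d/\alpha=3/2$; see \cite{Bac} for functional versions. Cygan, Sandri\'c and \v{S}ebek \cite{CSS} proved a functional central limit theorem for the stable sausage when $d/\alpha>3/2$, and laws of the iterated logarithm when $d/\alpha>9/5$. They obtained an almost sure invariance principle for the range in \cite{CSS2}.

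Since \eqref{KSW} does not need independence, it is natural to ask whether the finer results do. For the sums $S_n$ themselves, it has been known since Ibragimov \cite{Ib} that a mixing condition is enough. For the range, the closest work we know is that of P\`ene \cite{Pene,Pene2} on the periodic Lorentz process and of N\'andori \cite{Nan} on walks with internal states. These papers prove laws of large numbers and variance estimates. They rely on local limit theorems which come from a spectral gap.

In this article we show that mixing alone is enough. Let $\F_{a,b}=\sigma(X_k:a<k\le b)$. Let $\beta(\ell)$ be the total variation distance between the joint law of $\{X_k\}_{k\le0}$ and $\{X_k\}_{k>\ell}$ and the product of their laws. Write $\T^d=\R^d/2\pi\Z^d$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\beta(\ell)=O(\ell^{-A})$ for every $A>0$.
\item[(A2)] For some $\alpha\in(0,2]$ and $p>0$, the sequence $n^{-1/\alpha}S_n$ is bounded in $\mathrm L^p$ and converges in law to $Y_1$. Here $Y$ is a symmetric $\alpha$-stable process with $\E[\e^{\ii\theta\cdot Y_t}]=\e^{-t\Phi(\theta)}$, and $\Phi(\theta)>0$ for $\theta\ne0$.
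\item[(A3)] There is no $\theta\in\T^d\setminus\{0\}$ and no measurable $f$ with $|f|=1$ such that $\e^{\ii\theta\cdot X_1}f\circ T=f$ a.s.
\end{itemize}
Under (A1), condition (A2) holds with $\alpha=2$ whenever the steps are centered, have a moment of order greater than two, and have an invertible asymptotic covariance matrix $\Sigma$, see \cite{Ib}. Condition (A3) is aperiodicity. For independent steps it says that they generate $\Z^d$. We set
\[
\kappa=2-d/\alpha,\qquad q_n=\E[R_n]/n,\qquad g=(2\pi)^{-d}\int_{\R^d}\e^{-\Phi(\theta)}\,\D\theta .
\]

If $d>\alpha$ then $q_n\to q>0$. If $d=\alpha$ we prove (Theorems \ref{tm:mean} and \ref{tm:LGR}) that
\begin{equation}\label{res:LLN}
\lim_{n\to\infty}q_n\log n=\lim_{n\to\infty}\frac{R_n\log n}{n}=\frac1g\qquad\Prob\text{-a.s.}
\end{equation}
In the plane $1/g=2\pi\sqrt{\det\Sigma}$. Our main result (Theorem \ref{tm:LGR}) is that for $1\le d/\alpha<3/2$,
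\begin{equation}\label{res:LGR}
\frac{R_n-\E[R_n]}{q_n^2\,n^{\kappa}}\xrightarrow[n\to\infty]{(\mathrm d)}-\gamma,
\end{equation}
where $\gamma$ is the renormalized self-intersection local time of $Y$ on $[0,1]$. For $d/\alpha=3/2$, which includes diffusive walks in $\Z^3$, we show (Theorem \ref{tm:CLT}) that $\Var(R_n)/n\to\infty$ and
\begin{equation}\label{res:CLT}
\frac{R_n-\E[R_n]}{\sqrt{\Var(R_n)}}\xrightarrow[n\to\infty]{(\mathrm d)}\mathcal N(0,1).
\end{equation}
For $d/\alpha>3/2$ we construct (Theorem \ref{tm:ASIP}) a standard Brownian motion $W$ such that, for some $\sigma\ge0$ and $c>0$,
\begin{equation}\label{res:ASIP}
R_n=qn+\sigma W_n+O(n^{1/2-c})\qquad\Prob\text{-a.s.}
\end{equation}
Two features of the independent theory are not recovered here. For $d/\alpha=3/2$ we do not prove that the variance has exact order $n\log n$, and in \eqref{res:ASIP} we prove $\sigma>0$ only for $d/\alpha<2$.

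As in \cite{LG,LGR,CSS}, we start from the identity
\begin{equation}\label{dec}
R(J\cup J')=R(J)+R(J')-I(J,J'),\qquad I(J,J')=|\cR(J)\cap\cR(J')|.
\end{equation}
The difficulty lies in the last term. Mixing makes the shapes of the two ranges almost independent. However, their relative position depends on every step in between, and $I(J,J')$ is sensitive to a shift by one site. One cannot condition on some of the steps and use the randomness of the others, since a $\beta$-mixing sequence may be bilaterally deterministic \cite{Bra}. Even a finitely dependent sequence need not be a block factor, or a function of a finite Markov chain \cite{HL}. To our knowledge, \eqref{res:LLN}--\eqref{res:CLT} are new already for finitely dependent steps.

We therefore work in Fourier space. A frequency is called resonant if the occupation measure of the walk shows no polynomial cancellation there. The key step (Lemma \ref{lm:res}) shows that mixing confines the resonant frequencies to a bounded number of small balls. Outside these balls crude estimates suffice. The ball at the origin produces the intersection local time, and the other balls contribute little by aperiodicity. Among the classical tools we use are van der Corput's averaging trick, the energy increment argument from ergodic theory, the last exit decomposition of \cite{DE}, and the dyadic scheme of \cite{LG}.

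Section \ref{sec:mean} develops the Fourier estimates and finds the asymptotics of $\E[R_n]$. Sections \ref{sec:LGR}, \ref{sec:CLT} and \ref{sec:ASIP} contain the proofs of \eqref{res:LGR}, \eqref{res:CLT} and \eqref{res:ASIP}. The proofs of four auxiliary lemmas are deferred to Section \ref{sec:tech}.

\section{Expected size of the range}\label{sec:mean}

Conditions (A1) and (A2) are in force throughout the article, and we may assume $p\le\min\{1,\alpha\}$. In this section we prove the following theorem.

\begin{theorem}\label{tm:mean}
Assume {\rm(A3)} and $d=\alpha$. Then for every finite non-empty $F\subset\Z^d$,
\[
\E\big|\cR([0,n))+F\big|\sim\frac{n}{g\log n}.
\]
\end{theorem}

Most of the work goes into Proposition \ref{pr:main}, which is also the main tool of the next section.

\subsection{Preliminary estimates}

We write $\cen{V}=V-\E[V]$, $\|V\|_j=\E[|V|^j]^{1/j}$ and $\varphi_k(\theta)=\E[\e^{\ii\theta\cdot S_k}]$. The notation $x_n\prec y_n$ means that $x_n=O(n^\varepsilon y_n)$ for every $\varepsilon>0$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. Positive constants $c,C$ may change from line to line. For $f\colon\Z^d\to\mathbb C$ we set $\hat f(\theta)=\sum_xf(x)\e^{\ii\theta\cdot x}$, and $\|f\|$ is the $\ell^2$-norm.

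We repeatedly use the following consequence of the definition of $\beta$, which we call \emph{decoupling}. If $k$ blocks of steps are separated by gaps of length at least $\ell$, then their joint law is within total variation distance $k\beta(\ell)$ of the product of their laws.

The next three lemmas are proved in Section \ref{sec:tech}. Set $c_0=p/(4\alpha)$.

\begin{lemma}\label{lm:char}
{\rm(i)} There are $\delta,K>0$ such that $|\varphi_k(\theta)|\le1/2$ whenever $Kk^{-1/\alpha}\le|\theta|\le\delta$.

{\rm(ii)} Let $|\theta|\le n^{-1/(2\alpha)}$ and $k\ge0$. Let $v$ be measurable with respect to $\F_{k,\infty}$ or to $\F_{-\infty,0}$, with $|v|\le1$. Then
\[
\big|\E[v\,\e^{\ii\theta\cdot S_k}]-\varphi_k(\theta)\E[v]\big|\le Cn^{-c_0},\qquad|\varphi_k(\theta)|\le2\e^{-ck|\theta|^\alpha}+Cn^{-c_0}.
\]
\end{lemma}

By (ii), the finite-dimensional distributions of $Y^n_t=n^{-1/\alpha}S_{\lfloor nt\rfloor}$ converge to those of $Y$, which we extend to negative times in the usual way.

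\begin{lemma}\label{lm:crude}
Let $\omega^-=\{X_k\}_{k\le0}$ and $\omega^+=\{X_k\}_{k>n}$, and let $\widetilde\E$ denote expectation under the product of their laws. For all $\varepsilon,A>0$ there is $C$ such that, for all $n\ge1$ and all bounded measurable $F\ge0$,
\[
\E[F(\omega^-,\omega^+,S_n)]\le Cn^{\varepsilon-d/\alpha}\,\widetilde\E\Big[\sum_{z\in\Z^d}F(\omega^-,\omega^+,z)\Big]+Cn^{-A}\sup F.
\]
In particular, $\sup_z\Prob(S_n=z)\prec n^{-d/\alpha}$.
\end{lemma}

If $d>\alpha$, it follows that the walk a.s.\ has a last visit to the origin. By stationarity, $q>0$.

\begin{lemma}\label{lm:mom}
Let $N_n(y)$ be the number of pairs $-n\le s\le0\le t\le n$ with $S_t-S_s=y$. Then $\sup_y\|N_n(y)\|_j\prec n^{\max\{\kappa,0\}}$ for every $j\ge1$.
\end{lemma}

\subsection{Resonant frequencies}

Fix $\eta\in(0,c_0/20)$. For $j=0,\dots,4$, let $l_j$ be the largest power of two not exceeding $n^{1-(5-j)\eta}$. Set $r=l_3^{1/\alpha}/K$.

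A \emph{weight} is an $\F_{0,l_0}$-measurable variable $w$ with values in $[0,1]$ and $\E[w]\ge(\log n)^{-2}$. It may depend on $n$. We write $w_k=w\circ T^k$ and, for $\theta\in\T^d$,
\[
M_l(\theta)=\frac1l\sum_{k=0}^{l-1}w_k\e^{\ii\theta\cdot S_k},\qquad a_l(\theta)=\|M_l(\theta)\|_2^2.
\]
Thus $M_l(\theta)=l^{-1}\sum_{k<l}U_\theta^kw$, where $U_\theta f=\e^{\ii\theta\cdot X_1}f\circ T$ is a unitary operator. Let $\tau=10^{-3}$ and $c_1=-\frac12\log_2(1-\tau^2)$. The set of \emph{resonant frequencies} is
\[
\cH=\{\theta\in\T^d:a_{l_4}(\theta)>(l_4/l_3)^{-c_1}\}.
\]
It is symmetric. For large $n$ it contains $0$, because $a_l(0)\ge\E[w]^2$.

\begin{lemma}\label{lm:res}
There is $\delta_0>0$, depending only on the law of the steps, such that the following holds for all large $n$ and all weights. The distance between any two points of $\cH$ is either at most $1/r$ or greater than $\delta_0$.
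\end{lemma}

\begin{proof}
Choose $t_0$ with $\beta(t_0)\le1/40$. Then choose $\delta_0\le\delta$ such that $|\varphi_{t_0}(u)|>3/4$ for $|u|\le\delta_0$. Let $\theta,\theta'\in\cH$, and suppose that $u=\theta-\theta'$ satisfies $|u|\le\delta_0$.

\smallskip\noindent\textit{Step 1.} We find almost invariant vectors for $U=U_\theta$ and $U'=U_{\theta'}$. The parallelogram law gives
\begin{equation}\label{energy}
a_l(\theta)-a_{2l}(\theta)=\tfrac14\|U^lM_l(\theta)-M_l(\theta)\|_2^2\ge0.
\end{equation}
There is a power of two $l\in[l_3,l_4)$ with
\[
a_{2l}(\theta)a_{2l}(\theta')\ge(1-\tau^2)a_l(\theta)a_l(\theta'),
\]
since otherwise $a_{l_4}(\theta)a_{l_4}(\theta')\le(l_4/l_3)^{-2c_1}$. For this $l$ we have $a_{2l}\ge(1-\tau^2)a_l$ at both $\theta$ and $\theta'$.

Let $G=M_l(\theta)/\sqrt{a_l(\theta)}$. Then $\|G\|_2=1$, and $\|U^lG-G\|_2\le2\tau$ by \eqref{energy}. Moreover, $a_l(\theta)\ge a_{l_4}(\theta)\ge n^{-1/2}$ for large $n$. Hence $|G|\le n^{1/4}$ and $\|U^{t_0}G-G\|_2\le2t_0n^{1/4}/l\le2\tau$. Consequently,
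\begin{equation}\label{inv}
\|U^tG-U^{-2l}G\|_2\le6\tau,\qquad t\in\{t_0,l\}.
\end{equation}
Note that $G$ is $\F_{0,\infty}$-measurable, while $U^{-2l}G$ is $\F_{-\infty,0}$-measurable.

\smallskip\noindent\textit{Step 2.} We show that $|G|$ is close to $1$. The variables $|U^lG|$ and $|U^{-2l}G|$ have the law of $|G|$, and they depend on steps separated by a gap of length $l$. By decoupling and \eqref{inv}, $2\Var(|G|)\le36\tau^2+o(1)$. Let $\zeta=G/|G|$, with $\zeta=1$ where $G=0$. Then
\[
\|\zeta-G\|_2^2=2-2\E|G|\le2\Var(|G|)\le49\tau^2.
\]
Thus $\|U^t\zeta-U^{-2l}\zeta\|_2\le20\tau$ for $t\in\{t_0,l\}$.

\smallskip\noindent\textit{Step 3.} Construct $\zeta'$ from $\theta'$ in the same way. Set $f^+=\zeta\overline{\zeta'}$ and $f^-=U^{-2l}\zeta\cdot\overline{(U')^{-2l}\zeta'}$. These variables have modulus one, and
\[
\E\big|\e^{\ii u\cdot S_t}f^+\circ T^t-f^-\big|\le40\tau,\qquad t\in\{t_0,l\}.
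\]
Now $f^-$ is $\F_{-\infty,0}$-measurable and $f^+\circ T^t$ is $\F_{t,\infty}$-measurable. Hence for both values of $t$,
\[
\big|\varphi_t(u)-\E[f^-]\,\overline{\E[f^+]}\big|\le40\tau+2\beta(t_0)<1/8.
\]
It follows that $|\varphi_l(u)|>|\varphi_{t_0}(u)|-1/4>1/2$. By Lemma \ref{lm:char}(i), $|u|<Kl^{-1/\alpha}\le1/r$.
\end{proof}

We measure the strength of the resonances away from the origin by
\[
\varrho(w)=\sup_{|\theta|\ge\delta_0}\E|M_{l_1}(\theta)|\le\E[w].
\]
The next lemma is the only place where aperiodicity enters.

\begin{lemma}\label{lm:aper}
Assume {\rm(A3)}. For every fixed bounded variable $Z$,
\[
\lim_{l\to\infty}\sup_{|\theta|\ge\delta_0}\Big\|\frac1l\sum_{k<l}U_\theta^kZ\Big\|_2=0.
\]
\end{lemma}

\begin{proof}
By ergodicity, a vector fixed by $U_\theta$ has constant modulus. For $\theta\neq0$ it therefore vanishes by (A3), and the mean ergodic theorem gives convergence for each such $\theta$. If the norm is less than $\varepsilon$ for some $\theta$ and $l$, the same is true on a neighborhood of $\theta$. Splitting longer sums into blocks of length $l$, we see that on this neighborhood the norm is less than $2\varepsilon$ for all large lengths. Compactness finishes the proof.
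\end{proof}

\subsection{Weighted intersections}

In this subsection $1\le d/\alpha<2$. Fix an even Schwartz function $\psi$ on $\R^d$ whose Fourier transform takes values in $[0,1]$, equals $1$ on $\{|\theta|\le1\}$, and vanishes on $\{|\theta|\ge2\}$.

Fix also a Schwartz function $\Psi\ge|\psi|$ whose Fourier transform vanishes on $\{|\theta|\ge2\}$. For instance, take a Schwartz function $\psi_*\ge\one_{[0,1]^d}$ with this support property and let
\[
\Psi=\sum_{z\in\Z^d}\psi_*(\cdot-z)\sup_{z+[0,1]^d}|\psi|.
\]
Write $\psi_r(x)=r^{-d}\psi(x/r)$, and similarly $\Psi_r$. For large $r$, the restriction of $\psi_r$ to $\Z^d$ has Fourier transform $\hat\psi(r\theta)$ on $[-\pi,\pi]^d$.

Fix $B\ge1$ and $y\in\Z^d$. Integer intervals $J,J'\subset[-Bn,Bn]$ are called \emph{separated} if $\min J'-\max J\ge n/B$. For such intervals, coefficients $u,v$ and a kernel $h$, set
\[
Q(u,v;h)=\sum_{s\in J}\sum_{t\in J'}u_sv_t\,h(S_t-S_s-y).
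\]
The letter $\cE$ stands for a random variable with $\|\cE\|_4=O(n^{\kappa-c})$. Here $c>0$ depends only on the law of the steps and on $\eta$, and the bound is uniform in the intervals, weights and coefficients.

\begin{proposition}\label{pr:main}
Let $J,J'$ be separated and let $w$ be a weight. Let $v_t\in[0,1]$, $t\in J'$, be any $\F_{\min J',\infty}$-measurable variables. Then
\begin{align}
\big|Q(w,v;\one_{\{0\}})-\E[w]\,Q(1,v;\psi_r)\big|&\le C\varrho(w)\,Q(1,v;\Psi_r)+\cE,\label{one}\\
\big|Q(w,w;\one_{\{0\}})-\E[w]^2Q(1,1;\psi_r)\big|&\le C\varrho(w)\E[w]\,Q(1,1;\Psi_r)+\cE,\label{two}
\end{align}
where $C$ depends only on the law of the steps. The mirror image of \eqref{one} also holds, with $w$ on $J'$ and $\F_{-\infty,\max J+l_0}$-measurable coefficients on $J$.
\end{proposition}

\begin{proof}
Every error term below is bounded by a constant times $Q(1,1;\one_{\{0\}}+\Psi_r)$. By Lemma \ref{lm:mom}, all $\mathrm L^j$-norms of this variable are $\prec n^\kappa$. By H\"older's inequality it is therefore enough to bound the errors by $O(n^{\kappa-c})$ in $\mathrm L^1$.

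Let $\theta_0=0,\theta_1,\dots,\theta_N$ be a maximal subset of $\cH$ with mutual distances greater than $\delta_0$. Then $N\le C$. By Lemma \ref{lm:res}, the balls of radius $1/r$ around these points cover $\cH$. Hence the kernel
\[
h(x)=\one_{\{0\}}(x)-\sum_{i=0}^N\e^{-\ii\theta_i\cdot x}\psi_r(x)
\]
satisfies $|\hat h|\le\one_{\T^d\setminus\cH}$. In Steps 1 and 2 we show that $Q(w,v;h)=\cE$.

\smallskip\noindent\textit{Step 1.} Let $\Gamma(x)=\sum_{s,t\in J}\E[w_sw_t\one_{\{S_t-S_s=x\}}]$, so that
\[
\hat\Gamma(\theta)=\E\Big|\sum_{s\in J}w_s\e^{\ii\theta\cdot S_s}\Big|^2.
\]
Let $\xi$ be the deterministic, real and even function with $\hat\xi=\hat\Gamma\one_{\T^d\setminus\cH}$. We claim that
\begin{equation}\label{xi}
\|\xi\|=O(n^{1+\kappa/2-c}).
\end{equation}
By Parseval's identity,
\[
\|\xi\|^2=\sum_x\Gamma(x)\xi(x)\le|J|\,\|\xi\|+2\sum_{s\in J}\E\Big|\sum_{t\in J,\,t>s}w_t\,\xi(S_t-S_s)\Big|.
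\]
Fix $s$ and cut the inner sum into consecutive blocks of length $l_4$, the last one possibly shorter. Lemma \ref{lm:crude} gives $\E|\xi(S_k)|\prec k^{\kappa/2-1}\|\xi\|$. So the first and the last block contribute $\prec l_4^{\kappa/2}\|\xi\|$.

Any other block starts at $t_j=s+1+jl_4$ for some $j\ge1$. We apply Lemma \ref{lm:crude} to the increment $S_{t_j}-S_s$. Since
\[
\sum_z\E\Big|\sum_{k<l_4}w_k\,\xi(z+S_k)\Big|^2=\frac{l_4^2}{(2\pi)^d}\int_{\T^d}a_{l_4}|\hat\xi|^2\le l_4^2(l_4/l_3)^{-c_1}\|\xi\|^2,
\]
the sum over this block has $\mathrm L^2$-norm $\prec(jl_4)^{\kappa/2-1}l_4(l_4/l_3)^{-c_1/2}\|\xi\|$. Summing over $j$ and $s$, we obtain
\[
\|\xi\|\prec n\big(l_4^{\kappa/2}+n^{\kappa/2}(l_4/l_3)^{-c_1/2}\big),
\]
which proves \eqref{xi}.

\smallskip\noindent\textit{Step 2.} Define $\Gamma'$ from $J'$ and $v$ as $\Gamma$ was defined from $J$ and $w$. Then
\[
\|\Gamma'\|\le\sum_{s,t\in J'}\|\Prob(S_t-S_s=\cdot\,)\|\prec n^{1+\kappa/2}.
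\]
Let $m=\max J+l_0$ and $m'=\min J'$. The variable $Q(w,v;h)$ is a function of the steps up to $m$, the steps after $m'$, and $z=S_{m'}-S_m$. Lemma \ref{lm:crude}, followed by Parseval's identity in $z$, gives up to a negligible term
\[
\E|Q(w,v;h)|^2\prec n^{\kappa-2}\int_{\T^d}|\hat h|^2\,\hat\Gamma\,\hat\Gamma'\le Cn^{\kappa-2}\|\xi\|\,\|\Gamma'\|.
\]
By \eqref{xi} this is $O(n^{2\kappa-c})$.

\smallskip\noindent\textit{Step 3.} We turn to the resonant terms. The $i$-th of them equals $Q(u,v';\psi_r)$, where $u_s=w_s\e^{\ii\theta_i\cdot S_s}$ and $v'_t=v_t\e^{-\ii\theta_i\cdot(S_t-y)}$. Cut $J$ into blocks of length $l_2$. By Lemma \ref{lm:crude}, an incomplete block contributes $\prec l_2n^{\kappa-1}$ in $\mathrm L^1$, so we may ignore it.

Let $\bar u_s$ be the average of $u$ over the block containing $s$. Then
\[
|Q(u-\bar u,v';\psi_r)|\le\frac1{l_2}\sum_{t\in J'}\sum_{s,s'}\big|\psi_r(S_t-S_s-y)-\psi_r(S_t-S_{s'}-y)\big|,
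\]
where $s,s'$ run over pairs in a common block. We have $\sum_x|\psi_r(x+z)-\psi_r(x)|\le C(|z|/r)^p$. Apply Lemma \ref{lm:crude} to $S_{m'}-S_m$ and use the $\mathrm L^p$-bound in (A2). The expectation of the right-hand side is then $\prec n^\kappa(l_2/l_3)^{p/\alpha}$. So we may replace $u$ by $\bar u$.

By the triangle inequality, $|\bar u_s|$ is at most the average of $l_2/l_1$ shifted copies of $|M_{l_1}(\theta_i)|$, with equality for $i=0$. Split these copies into three classes according to their index modulo $3$. Within a class they depend on steps separated by gaps of length at least $l_1$. Decoupling and Hoeffding's inequality show that, outside an event of negligible probability, for all $s$,
\[
|\bar u_s-\E[w]|\le n^{-\eta/3}\quad\text{if }i=0,\qquad|\bar u_s|\le\varrho(w)+n^{-\eta/3}\quad\text{if }i\ge1.
\]
As $|\psi_r|\le\Psi_r$ and $N\le C$, this proves \eqref{one}. The mirror image is obtained by exchanging the roles of $J$ and $J'$.

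Finally, the argument of Step 3 for $i=0$, applied on $J'$, gives $Q(1,w;\psi_r)=\E[w]Q(1,1;\psi_r)+\cE$, and the same for $\Psi_r$. Inserting this into \eqref{one} with $v=w$ yields \eqref{two}.
\end{proof}

\subsection{Proof of the asymptotics of the mean}

\begin{proof}[Proof of Theorem \ref{tm:mean}]
Here $\kappa=1$. Fix $y\in\Z^d$. For an $\F_{0,\infty}$-measurable $v\in[0,1]$, set $u_k=\E[\one_{\{S_k=y\}}\,v\circ T^k]$. We first show that, uniformly in $v$,
\begin{equation}\label{green}
\sum_{0\le k<N}u_k=(g+o(1))\,\E[v]\log N+o(1).
\end{equation}
By Fourier inversion, Lemma \ref{lm:char}(ii), (A2) and dominated convergence,
\[
\E[\psi_r(S_k-y)\,v\circ T^k]=\frac{g+o(1)}{k}\,\E[v]+O(n^{-1-c})
\]
uniformly for $k\in[n/2,3n]$. The same holds for $\Psi_r$, with $g\int\Psi$ in place of $g$.

We take expectations in \eqref{one} with $w=1$ and $v_t=v\circ T^t$. Note that $\varrho(1)\to0$ by Lemma \ref{lm:aper}. Take $J'=[0,\varepsilon n)$, and take for $J$ first $[-2n,-n+\varepsilon n]$ and then $(-2n+\varepsilon n,-n]$. For each $t\in J'$, the differences $t-s$ cover $[n,2n)$ in the first case and lie in $[n,2n)$ in the second. Dividing by $|J'|$, we get for $n\ge n_0(\varepsilon)$
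\[
\Big|\sum_{n\le k<2n}u_k-g\,\E[v]\log2\Big|\le C\varepsilon\,\E[v]+n^{-c}.
\]
We sum this over powers of two and use $u_k\le\E[v]$ for bounded $k$. This gives \eqref{green}.

For $y\in F$ let $v^N_y$ be the indicator of the event $\{y+S_i\notin F\text{ for }1\le i\le N\}$, and let $e_N=\sum_{y\in F}\E[v_y^N]$. The events $\{S_k=y,\ v_y^N\circ T^k=1\}$ with $0\le k<N$ and $y\in F$ are disjoint. Hence \eqref{green} gives $\limsup_N ge_N\log N\le1$.

For the converse we may assume $0\in F$. Consider the last visit to $F$ in $[0,2N)$. It falls in $[0,N)$ with probability at most $ge_N\log N+o(1)$. It falls in $[N,2N-\sqrt N-1)$ with probability at most $Ce_{\lfloor\sqrt N\rfloor}+o(1)=o(1)$. It falls later with probability $\prec N^{-1/2}$, by Lemma \ref{lm:crude}. Therefore $e_N\sim1/(g\log N)$.

Counting each site at the last time it is covered, we have $\E|\cR([0,n))-F|=\sum_{N<n}e_N$. Since $F$ is arbitrary, the theorem follows.
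\end{proof}

\section{Non-central limit theorem}\label{sec:LGR}

We recall some standard facts, see \cite{LGR}. Let $d<2\alpha$, and let $A,A'$ be bounded intervals with $\sup A\le\inf A'$. The intersection local time
\[
\cL(A,A')=\lim_{\varepsilon\to0}\int_A\int_{A'}\psi_\varepsilon(Y_t-Y_s)\,\D t\,\D s
\]
exists as a limit in $\mathrm L^2$. It is non-negative, additive in each interval, and has mean $g\int_A\int_{A'}(t-s)^{-d/\alpha}\,\D t\,\D s$. Dilating time by $\lambda$ multiplies it in law by $\lambda^\kappa$.

For a dyadic interval $V\subset[0,1)$, denote its left and right halves by $V^-$ and $V^+$. If $d/\alpha<3/2$, the renormalized self-intersection local time is
\[
\gamma=\sum_{j\ge0}\ \sum_{|V|=2^{-j}}\cen{\cL(V^-,V^+)}.
\]
The $j$-th term has variance $C2^{j(1-2\kappa)}$, so the series converges in $\mathrm L^2$. We write $b_n=q_n^2n^\kappa$ and $\sigma_n^2=\Var(R_n)$.

\begin{theorem}\label{tm:LGR}
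Assume {\rm(A3)} and $1\le d/\alpha<3/2$. Then
\[
\frac{\cen{R_n}}{b_n}\xrightarrow[n\to\infty]{(\mathrm d)}-\gamma\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\sigma_n^2}{b_n^2}=\Var(\gamma).
\]
If $d=\alpha$, then moreover $R_n\sim n/(g\log n)$ a.s.
\end{theorem}

The proof is given at the end of the section, after an analysis of the last term in \eqref{dec}. Note that $b_n$ is regularly varying with index $\kappa$. This follows from Theorem \ref{tm:mean} if $d=\alpha$, and from $q>0$ if $d>\alpha$.

\subsection{Error term estimates}

From now on $y=0$. The following lemma is proved in Section \ref{sec:tech}.

\begin{lemma}\label{lm:meso}
Let $1\le d/\alpha<2$, let $J,J'$ be separated and let $\lambda\ge0$. Suppose that $|\hat h|\le1$ and that $\hat h$ vanishes outside $\{\lambda n^{-1/\alpha}\le|\theta|\le2/r\}$. Then
\[
\|Q(1,1;h)\|_4\le(C_\lambda+o(1))\,n^\kappa.
\]
The constant $C_\lambda$ is finite, does not depend on $\eta$, and tends to $0$ as $\lambda\to\infty$.
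\end{lemma}

Set $I_n=I([-n,0),[0,n))$.

\begin{proposition}\label{pr:int}
Assume {\rm(A3)} and $1\le d/\alpha<2$. Then $\|I_n\|_4\le Cb_n$. Moreover, any finite family of variables $I(nA,nA')/b_n$, with $\sup A\le\inf A'$, and $Y^n_t$ converges jointly in law to the corresponding family of variables $\cL(A,A')$ and $Y_t$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We choose the weight
\[
w=\frac1{l_0}\sum_{j=0}^{l_0-1}\one_{\{S_i\ne0\text{ for }1\le i\le j\}},\qquad\text{for which }\E[w]=q_{l_0}.
\]
Count the points of each window of length $l_0$ at their last visit in that window. This shows that for an integer interval $J$,
\begin{equation}\label{window}
\sum_{s\in J}w_s\one_{\{S_s\}}\ge\frac1{l_0}\sum_{k:\,[k,k+l_0)\subset J}\one_{\cR([k,k+l_0))},
\end{equation}
and that the difference has total mass at most $2l_0$.

We claim that $\varrho(w)=o(\E[w])$. If $d>\alpha$, then $w$ converges in $\mathrm L^1$ to the indicator of never returning to $0$. The claim then follows from Lemma \ref{lm:aper} and $q>0$.

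If $d=\alpha$, write $\cR=\cR([0,l_0))$. Theorem \ref{tm:mean} with $F=\{0\}$ and $F=\{0,z\}$ gives $\E|\cR\triangle(\cR+z)|=o(\E|\cR|)$ for each unit vector $z$. Since
\[
|1-\e^{\ii\theta\cdot z}|\,\Big|\sum_{x\in\cR}\e^{\ii\theta\cdot x}\Big|\le|\cR\triangle(\cR+z)|,
\]
relation \eqref{window} with $J=[0,l_1)$ yields $\varrho(w)\le o(q_{l_0})+2l_0/l_1$. This proves the claim.

\smallskip\noindent\textit{Step 2.} Suppose that $\sup A<\inf A'$. Let $J,J'$ be the integer intervals $nA,nA'$ enlarged by $l_0$ on both sides, and set
\[
f=\sum_{s\in J}w_s\one_{\{S_s\}},\qquad f'=\sum_{t\in J'}w_t\one_{\{S_t\}}.
\]
By \eqref{window}, the functions $e=f-\one_{\cR(nA)}$ and $e'=f'-\one_{\cR(nA')}$ are non-negative. Thus
\begin{equation}\label{sand}
0\le Q(w,w;\one_{\{0\}})-I(nA,nA')\le\sum_xf(x)e'(x)+\sum_xe(x)f'(x).
\end{equation}
By Theorem \ref{tm:mean}, or by $q>0$, we have $q_{l_0}=(1+O(\eta))q_n$ for large $n$. So \eqref{sand}, \eqref{two} and Lemma \ref{lm:meso} give $\|I(nA,nA')\|_4\le Cb_n$.

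We next bound the right-hand side of \eqref{sand}. Since $0\le e'\le f'$, we can write $e'=\sum_{t\in J'}v_t\one_{\{S_t\}}$, where $v_t=w_te'(S_t)/f'(S_t)\in[0,1]$ and $0/0=0$. These coefficients are $\F_{\min J',\infty}$-measurable. For large $n$,
\[
\sum_t\E[v_t]=|J'|\,q_{l_0}-\E[R(nA')]\le C\eta\,nq_n.
\]
Fourier inversion and Lemma \ref{lm:char}(ii), applied to the increment from $s$ to $\min J'$, give
\[
\E[v_t\Psi_r(S_t-S_s)]\le Cn^{-d/\alpha}(\E[v_t]+n^{-c}).
\]
Hence, by \eqref{one},
\[
\E\sum_xf(x)e'(x)=\E[Q(w,v;\one_{\{0\}})]\le C\eta\,b_n+O(n^{\kappa-c}),
\]
with $C$ independent of $\eta$. The mirror image of \eqref{one} gives the same bound for the other sum.

Now apply \eqref{two}, Step 1, and Lemma \ref{lm:meso} with $h=\psi_r-\psi_{\varepsilon n^{1/\alpha}}$ and $\lambda=1/\varepsilon$. We obtain
\[
\limsup_{\varepsilon\to0}\limsup_{n\to\infty}\E\Big|\frac{I(nA,nA')}{b_n}-\int_A\int_{A'}\psi_\varepsilon(Y^n_t-Y^n_s)\,\D t\,\D s\Big|\le C\eta.
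\]
The left-hand side does not depend on $\eta$, so it vanishes. For fixed $\varepsilon$ the double integrals are bounded. Their mixed moments with bounded continuous functions of finitely many $Y^n_t$ converge, by the convergence of finite-dimensional distributions. This proves the joint convergence for intervals at a positive distance.

\smallskip\noindent\textit{Step 3.} It remains to treat adjacent intervals. We have
\[
I_n\le I_{\lceil n/2\rceil}+I([-n,-n/2),[0,n))+I([-n,0),[n/2,n)).
\]
By Step 2, $\|I_n\|_4\le\|I_{\lceil n/2\rceil}\|_4+Cb_n$. Since $\kappa>0$, this gives $\|I_n\|_4\le Cb_n$.

Let $A=[-a,0)$ and $A'=[0,a')$. Replacing $A$ by $[-a,-\varepsilon)$ decreases $I(nA,nA')$ by at most
\[
I_{\lceil\varepsilon n\rceil}+I([-\varepsilon n,0),[\varepsilon n,a'n)).
\]
After division by $b_n$, the upper limit of the expectation of this quantity is at most $C\varepsilon^\kappa+\E[\cL([-\varepsilon,0),A')]$. This tends to $0$ with $\varepsilon$, and the proposition follows.
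\end{proof}

We also need a decomposition into independent parts, which holds for all $d$ and $\alpha$. Fix $k\ge2$, and let $A_i=[(i-1)/k,i/k)$. By \eqref{dec},
\[
D_n:=\sum_{i=1}^kR(nA_i)-R_n=\sum_{i=2}^kI\big([0,n(i-1)/k),nA_i\big),
\]
so $\|D_n\|_j\le k\|I_n\|_j$.

\begin{lemma}\label{lm:blocks}
Let $\varepsilon>0$ be small. On an extension of the probability space there are independent copies $(R^{(i)},S^{(i)})$, $1\le i\le k$, of $(R_{\lfloor n/k\rfloor},S_{\lfloor n/k\rfloor})$ such that for every $j$,
\[
\Big\|\cen{R_n}-\sum_{i=1}^k\cen{R^{(i)}}+\cen{D_n}\Big\|_j=O(n^\varepsilon),
\]
and $n^{-1/\alpha}S^{(i)}-(Y^n_{i/k}-Y^n_{(i-1)/k})\to0$ in probability. In particular,
\begin{equation}\label{var}
\big|\sigma_n-\sqrt k\,\sigma_{\lfloor n/k\rfloor}\big|\le k\|I_n\|_2+O(n^\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
Keep the first $\lfloor n/k\rfloor-\lfloor n^\varepsilon\rfloor$ steps of each interval $nA_i$. By decoupling, these blocks agree with independent copies outside an event of negligible probability. Extend each copy independently to length $\lfloor n/k\rfloor$, using the conditional law of the remaining steps. Outside the exceptional event, each range changes by $O(n^\varepsilon)$ sites and each increment by $O(n^\varepsilon)$ steps.
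\end{proof}

\subsection{Proof of the non-central limit theorem}

\begin{proof}[Proof of Theorem \ref{tm:LGR}]
Here $\kappa>1/2$. By \eqref{var} and Proposition \ref{pr:int}, $\sigma_n\le\sqrt2\sigma_{\lfloor n/2\rfloor}+Cb_n$. Since $\sqrt2\,b_{\lfloor n/2\rfloor}/b_n\to2^{1/2-\kappa}<1$, it follows that $\sigma_n\le Cb_n$.

Iterating \eqref{dec} $m$ times gives
\[
\cen{R_n}=\sum_{|V|=2^{-m}}\cen{R(nV)}-\sum_{|V|>2^{-m}}\cen{I(nV^-,nV^+)}.
\]
By Lemma \ref{lm:blocks}, the first sum has $\mathrm L^2$-norm at most $(C2^{m(1/2-\kappa)}+o(1))b_n$. By Proposition \ref{pr:int}, the second sum divided by $b_n$ is bounded in $\mathrm L^4$, and it converges in law to a partial sum of the series defining $\gamma$. Letting $m\to\infty$ proves the first two assertions.

If $d=\alpha$, then $\sigma_n^2/\E[R_n]^2=O((\log n)^{-2})$. By the Borel--Cantelli lemma, $R_n/\E[R_n]\to1$ a.s.\ along $n=\lfloor\lambda^j\rfloor$, for every $\lambda>1$. Monotonicity of $R_n$ and Theorem \ref{tm:mean} give the strong law.
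\end{proof}

\section{Central limit theorem}\label{sec:CLT}

This section deals with the critical ratio.

\begin{theorem}\label{tm:CLT}
Assume {\rm(A3)} and $d/\alpha=3/2$. Then $\sigma_n^2/n\to\infty$, $\sigma_n^2=O(n\log^2n)$, and
\[
\frac{\cen{R_n}}{\sigma_n}\xrightarrow[n\to\infty]{(\mathrm d)}\mathcal N(0,1).
\]
\end{theorem}

The intersection term in \eqref{dec} is now of order $\sqrt n$. The main point is to show that $\sigma_n$ is of larger order.

\subsection{Variance of the range}

We test the range against orthogonal variables which change sign when two pieces of the path are exchanged.

\begin{lemma}\label{lm:var}
Assume {\rm(A3)} and $3/2\le d/\alpha<2$. Then $\sigma_n/n^\kappa\to\infty$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Fix $a\in\R^d\setminus\{0\}$. For a dyadic interval $V$, let $\xi_1,\dots,\xi_4$ be the increments of $Y$ over its four quarters, divided by $(|V|/4)^{1/\alpha}$. Set
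\[
H_V=(\e^{\ii a\cdot\xi_2}-\e^{\ii a\cdot\xi_1})(\e^{\ii a\cdot\xi_3}-\e^{\ii a\cdot\xi_4}).
\]
Exchange the pieces of the path over the two halves of $V^-$. This preserves the law of $Y$, leaves $Y$ unchanged outside $V^-$, and changes the sign of $H_V$. It does not affect $H_{V'}$ if $V'\ne V$ and $|V'|\ge|V|$. Hence the variables $H_V$ are centered and orthogonal. They all have the same norm.

Fix $m$ and let $k=2^{m+2}$. With $A_i$ as before, set $\cL_k=\sum_{i<j}\cL(A_i,A_j)$. Let $|V|\ge2^{-m}$. By the same symmetry, $\E[H_V\cL(A_i,A_j)]=0$ unless one of $A_i,A_j$ lies in $V^-$. The same applies to $V^+$. Therefore, by additivity and scaling,
\begin{equation}\label{corr}
\E[H_V\cL_k]=\E[H_V\cL(V^-,V^+)]=c_*|V|^\kappa.
\end{equation}
To see that $c_*>0$, compute on an interval of length $4$. Fourier inversion and the independence of its two halves give $4^\kappa c_*=(2\pi)^{-d}\int F(\theta)^2\,\D\theta$, where
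\begin{align*}
F(\theta)&=\E\Big[\big(\e^{\ii a\cdot Y_1}-\e^{\ii a\cdot(Y_2-Y_1)}\big)\int_0^2\e^{\ii\theta\cdot Y_t}\,\D t\Big]\\
&=\big(\Phi(\theta)+\Phi(a)-\Phi(\theta+a)\big)\int_0^1\e^{-t\Phi(\theta)}\,\D t\int_0^1\e^{-t\Phi(\theta+a)-(1-t)\Phi(a)}\,\D t.
\end{align*}
This function is real and continuous, and $F(-a)>0$. Thus $c_*>0$.

\smallskip\noindent\textit{Step 2.} Suppose that $\sigma_n=O(n^\kappa)$ along a subsequence. Apply Lemma \ref{lm:blocks}. Define $H_V^n$ as $H_V$, with the increments of $Y$ over the intervals $A_i$ replaced by $n^{-1/\alpha}S^{(i)}$. The sum $\sum_i\cen{R^{(i)}}$ is invariant under permutations of the blocks, and one such permutation changes the sign of $H^n_V$. Hence $\E[H_V^n\sum_i\cen{R^{(i)}}]=0$. By Proposition \ref{pr:int} and \eqref{corr},
\[
\lim_{n\to\infty}\frac{\E[H_V^n\cen{R_n}]}{b_n}=-\lim_{n\to\infty}\frac{\E[H^n_V\cen{D_n}]}{b_n}=-c_*|V|^\kappa.
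\]
We apply the Cauchy--Schwarz inequality to $\cen{R_n}$ and $\sum_{|V|\ge2^{-m}}|V|^\kappa H_V^n$. Since $\kappa\le1/2$, this yields
\[
\liminf_{n\to\infty}\frac{\sigma_n^2}{b_n^2}\ge c\sum_{|V|\ge2^{-m}}|V|^{2\kappa}\ge c\,m,
\]
with $c$ independent of $m$. As $b_n\sim q^2n^\kappa$ and $m$ is arbitrary, we have a contradiction.
\end{proof}

\subsection{Proof of the central limit theorem}

\begin{proof}[Proof of Theorem \ref{tm:CLT}]
Here $\kappa=1/2$ and $\|I_n\|_4\le C\sqrt n$. Lemma \ref{lm:var} gives $\sigma_n^2/n\to\infty$. Iterating \eqref{var} with $k=2$ gives $\sigma_n=O(\sqrt n\log n)$. For every fixed $k$, Lemma \ref{lm:blocks} now implies
\begin{equation}\label{iid}
\Big\|\cen{R_n}-\sum_{i=1}^k\cen{R^{(i)}}\Big\|_4=o(\sigma_n),\qquad\sigma_n\sim\sqrt k\,\sigma_{\lfloor n/k\rfloor}.
\end{equation}
Let $x_n=\|\cen{R_n}\|_4/\sigma_n$. Taking $k=2$, we get
\[
x_n\le(1+o(1))\Big(\frac{x_{\lfloor n/2\rfloor}^4+3}{2}\Big)^{1/4}+o(1).
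\]
Hence $\{x_n\}$ is bounded. By \eqref{iid} and the Berry--Esseen theorem for $k$ independent summands, the Kolmogorov distance between $\cen{R_n}/\sigma_n$ and $\mathcal N(0,1)$ has upper limit at most $C/\sqrt k$. It remains to let $k\to\infty$.
\end{proof}

\section{Invariance principle and laws of the iterated logarithm}\label{sec:ASIP}

Above the critical ratio we have the following strong approximation.

\begin{theorem}\label{tm:ASIP}
Let $d/\alpha>3/2$. Then $\sigma^2=\lim_n\sigma_n^2/n$ exists, and \eqref{res:ASIP} holds on an extension of the probability space. If {\rm(A3)} holds and $d/\alpha<2$, then $\sigma>0$.
\end{theorem}

Whenever $\sigma>0$, the corresponding properties of $W$ give the functional central limit theorem for $(R_{\lfloor nt\rfloor}-qnt)/(\sigma\sqrt n)$. They also give the laws of Khintchine and Chung: almost surely,
\[
\limsup_{n\to\infty}\frac{\pm(R_n-qn)}{\sqrt{2\sigma^2n\log\log n}}=1,\qquad\liminf_{n\to\infty}\frac{\max_{m\le n}|R_m-qm|}{\sqrt{\sigma^2n/\log\log n}}=\frac{\pi}{\sqrt8}.
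\]

\begin{proof}[Proof of Theorem \ref{tm:ASIP}]
Fix $\nu$ with $\max\{\kappa,0\}<\nu<1/2$. By Lemma \ref{lm:mom}, $\|I_n\|_j=O(n^{\nu-c})$ for all $j$.

\smallskip\noindent\textit{Step 1.} We estimate the moments of $R_n$. Since $q_n-q_{2n}=\E[I_n]/(2n)$, we have $\E[R_n]=qn+O(n^\nu)$.

Let $s_n=\sigma_n/\sqrt n$. By \eqref{var}, $|s_{kn}-s_n|\le C_kn^{\nu-1/2}$. Taking $k=2$ shows that $\sigma(n)=\lim_js_{2^jn}$ exists and $s_n=\sigma(n)+O(n^{\nu-1/2})$. Taking $n=2^j$ shows that $\sigma(k)=\sigma(1)=:\sigma$ for all $k$. Thus $\sigma_n^2=\sigma^2n+O(n^{1/2+\nu})$.

For $j\ge2$, Lemma \ref{lm:blocks} and the Marcinkiewicz--Zygmund inequality give
\[
\|\cen{R_n}\|_j\le C_j\sqrt k\,\|\cen{R_{\lfloor n/k\rfloor}}\|_j+C_{j,k}n^\nu.
\]
As $k$ can be taken arbitrarily large, $\|\cen{R_n}\|_j\prec\sqrt n$.

\smallskip\noindent\textit{Step 2.} Choose an integer $A$ with $\nu+2/A<1/2$. Let $n_i=i^A$ and $\xi_i=R([n_i,n_{i+1}-i))$. Since $\sum_i\beta(i)<\infty$, Berbee's coupling \cite{Ber} provides independent variables $\xi_i'$, distributed as $\xi_i$, such that a.s.\ $\xi_i'=\xi_i$ for all large $i$.

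Let $n_k\le n<n_{k+1}$. The moment bounds and the Borel--Cantelli lemma show that a.s., for large $n$,
\[
\max_{m\le n}I([0,m),[m,n))\le n^\nu,\qquad|R([n_k,n))-q(n-n_k)|\le n^{1/2-1/(4A)}.
\]
By \eqref{dec} and the estimate of the mean, it follows that
\[
R_n-qn=\sum_{i<k}\cen{\xi'_i}+O\big(kn^\nu+k^2+n^{1/2-1/(4A)}\big)\qquad\text{a.s.}
\]
The error term is $O(n^{1/2-c})$.

By the Skorokhod embedding, we may write $\sum_{i<k}\cen{\xi_i'}=W'(\sum_{i<k}\tau_i)$. Here $W'$ is a Brownian motion, and the $\tau_i$ are independent with $\E[\tau_i]=\Var(\xi_i)$ and $\E[\tau_i^2]\le C\|\cen{\xi_i}\|_4^4=O(i^{2A-7/4})$. Kolmogorov's criterion gives $\sum_{i<k}\cen{\tau_i}=o(k^{A-1/4})$ a.s. Together with Step 1, this yields $\sum_{i<k}\tau_i=\sigma^2n+O(n^{1-c})$. The usual bound on Brownian increments gives
\[
R_n-qn=W'(\sigma^2n)+O(n^{1/2-c})\qquad\text{a.s.},
\]
and \eqref{res:ASIP} follows by scaling.

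\smallskip\noindent\textit{Step 3.} Assume (A3) and $d/\alpha<2$. By \eqref{var} and Proposition \ref{pr:int}, $|s_{2n}-s_n|\le Cn^{\kappa-1/2}$. If $\sigma=0$, summing this along $2^jn$ gives $\sigma_n=O(n^\kappa)$. This contradicts Lemma \ref{lm:var}.
\end{proof}

\section{Technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lm:char}]
(i) Let $k\ge2m$. By stationarity, $\varphi_k(\theta)$ is the mean of $m^{-1}\sum_{s<m}\e^{\ii\theta\cdot(S_{s+k}-S_s)}$. By the Cauchy--Schwarz inequality and decoupling,
\begin{align*}
|\varphi_k(\theta)|^2&\le\frac1{m^2}\sum_{s,t<m}\E\big[\e^{\ii\theta\cdot(S_{s+k}-S_{t+k})}\e^{-\ii\theta\cdot(S_s-S_t)}\big]\\
&\le\frac1{m^2}\sum_{s,t<m}|\varphi_{|s-t|}(\theta)|^2+2\beta(m).
\end{align*}
Take $m=\lceil\lambda|\theta|^{-\alpha}\rceil$. The convergence of characteristic functions in (A2) is locally uniform, and $\Phi(\theta)\ge c|\theta|^\alpha$. So as $\theta\to0$, the upper limit of the right-hand side is at most $\int_0^1\int_0^1\e^{-2c\lambda|s-t|}\,\D s\,\D t$. This is less than $1/4$ for large $\lambda$, which proves (i).

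(ii) Remove from $S_k$ the $\min\{k,\lceil n^{c_0}\rceil\}$ steps nearest to those on which $v$ depends. Since $|\e^{\ii x}-1|\le2|x|^p$, this changes $\e^{\ii\theta\cdot S_k}$ by at most $Cn^{c_0}|\theta|^p\le Cn^{-c_0}$ in $\mathrm L^1$. Decoupling gives the first bound.

For the second we may assume $0<|\theta|\le\delta$. Let $m=\lceil(K/|\theta|)^\alpha\rceil$. The first bound and (i) give $|\varphi_k(\theta)|\le\frac12|\varphi_{k-m}(\theta)|+Cn^{-c_0}$ for $k\ge m$. It remains to iterate this inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:crude}]
We may assume that $n$ is large. Let $k=\lfloor n^\chi\rfloor$ for a small $\chi>0$, and let $L=\lfloor n/(k+1)\rfloor\ge2k^2$. For $0\le j<k$, the $j$-th \emph{pattern} consists of the gaps
\[
(iL+2jk,\ iL+(2j+1)k],\qquad i=0,\dots,k.
\]
Let $G_j$ be the sum of the steps in these gaps. Then $\E|G_j|^p\le Ck^2$, so $\Prob(|G_j|>k^{3/p})\le1/2$. All the gaps, of all patterns, are at distance at least $k$ from each other. By decoupling, the probability that $|G_j|>k^{3/p}$ for every $j$ is negligible. It is therefore enough to bound
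\begin{equation}\label{patterns}
\sum_{j<k}\ \sum_{|x|\le k^{3/p}}\E[F(\omega^-,\omega^+,S_n-G_j+x)].
\end{equation}

Removing the $j$-th pattern splits $\Z$ into two half-lines and $k$ blocks of length $L-k$. The expectation in \eqref{patterns} involves only the steps in these $k+2$ pieces. At the cost of a negligible multiple of $\sup F$, we may treat the pieces as independent.

The sum $U$ over the $k$ blocks then has characteristic function $\varphi_{L-k}^k$. Take a Schwartz function $\phi\ge0$ with $\phi(0)=1$ and with Fourier transform supported in $\{|\theta|\le\delta\}$. By Lemma \ref{lm:char}(i),
\[
\Prob(U=z)\le\E[\phi(U-z)]\le C\int_{|\theta|\le\delta}|\varphi_{L-k}(\theta)|^k\,\D\theta\le C(L^{-d/\alpha}+2^{-k}).
\]
Conditioning on the two half-lines, we bound \eqref{patterns} by
\[
Ck^{1+3d/p}L^{-d/\alpha}\,\widetilde\E\Big[\sum_zF(\omega^-,\omega^+,z)\Big]
\]
plus a negligible multiple of $\sup F$. It remains to take $\chi$ small enough.
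\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:mom}]
For $\mathbf t\in\{0,\dots,n\}^j$, let $0=t_{(0)}\le t_{(1)}\le\dots\le t_{(j)}$ be its ordered entries, and set
\[
P(\mathbf t)=\prod_{i=1}^j(1+t_{(i)}-t_{(i-1)})^{-d/\alpha}.
\]
Consider the event $\{S_{t_i}=S_{-s_i}+y\text{ for all }i\}$, where $\mathbf s,\mathbf t\in\{0,\dots,n\}^j$. The prescribed values of the $S_{t_i}$ are $\F_{-\infty,0}$-measurable. We remove the constraints one at a time, starting with the latest. If $t_{(i)}-t_{(i-1)}\ge n^\varepsilon$, we use Lemma \ref{lm:crude} for this increment. Otherwise we simply drop the constraint. As $\varepsilon$ is arbitrary, the event has probability $\prec P(\mathbf t)$.

The same argument backwards in time bounds the probability by $\prec P(\mathbf s)$. Taking the geometric mean of the two bounds, we obtain
\[
\E[N_n(y)^j]\prec\Big(\sum_{\mathbf t}P(\mathbf t)^{1/2}\Big)^2\le(j!)^2\Big(\sum_{m=1}^{n+1}m^{\kappa/2-1}\Big)^{2j}\prec n^{j\max\{\kappa,0\}}.\qedhere
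\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:meso}]
By stationarity we may assume $J\subset[-2Bn,0]$ and $J'\subset[0,2Bn]$. Let $\Omega_n=\{\lambda n^{-1/\alpha}\le|\theta|\le2/r\}$. By Fourier inversion,
\[
\E|Q(1,1;h)|^4\le\int_{\Omega_n^4}\ \sum_{\mathbf s\in J^4,\ \mathbf t\in(J')^4}\Big|\E\exp\Big(\ii\sum_{j=1}^4\theta_j\cdot(S_{t_j}-S_{s_j})\Big)\Big|\,\D\boldsymbol\theta.
\]
Order the times on each side of $0$. The exponent becomes a sum over eight consecutive increments of the walk. If $t_{\pi(1)}\ge\dots\ge t_{\pi(4)}$, the frequencies on the right of $0$ are $\theta_{\pi(1)}+\dots+\theta_{\pi(j)}$ for $j=1,\dots,4$. The frequencies on the left have the same form. All of them have norm at most $8/r\le n^{-1/(2\alpha)}$.

By Lemma \ref{lm:char}(ii), the expectation is bounded by $Cn^{-c_0}$ plus a constant times the product of the eight factors $\e^{-ck|u|^\alpha}$. Here $k$ is the length of an increment and $u$ is its frequency. Since $\sum_{k\le2Bn}\e^{-ck|u|^\alpha}\le Cn/(1+n|u|^\alpha)$, we get
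\[
\E|Q(1,1;h)|^4\le Cn^8\int_{\Omega_n^4}\big(\Lambda(n^{1/\alpha}\boldsymbol\theta)^2+n^{-c_0}\big)\,\D\boldsymbol\theta,
\]
where
\[
\Lambda(\boldsymbol\theta)=\sum_\pi\prod_{j=1}^4\big(1+|\theta_{\pi(1)}+\dots+\theta_{\pi(j)}|^\alpha\big)^{-1}.
\]
This function is square integrable on $\R^{4d}$, because $2\alpha>d$. Hence
\[
n^{-4\kappa}\,\E|Q(1,1;h)|^4\le C\int_{\min_j|\theta_j|\ge\lambda}\Lambda(\boldsymbol\theta)^2\,\D\boldsymbol\theta+Cn^{16\eta-c_0},
\]
and the lemma follows from $\eta<c_0/20$.
\end{proof}

\end{document}
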